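\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}

\title{\textbf{A short proof of generic fast diffusion for non-convex Hamiltonians with two degrees of freedom}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the two theorems of Bounemoura and Kaloshin on diffusion along a rational segment contained in an energy level of an integrable Hamiltonian. Their normal forms are replaced by a factorization of the Hamiltonian and one exact identity along solutions. Both theorems are obtained for an integrable part of class $C^3$ and a perturbation of class $C^2$.
\end{abstract}

\section{Introduction and statement of the result}\label{s1}

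\subsection{Introduction}\label{s11}

This paper is concerned with the nearly integrable Hamiltonian
\[ H(\theta,I)=h(I)+\varepsilon f(\theta,I), \quad (\theta,I)\in\T^2\times\R^2, \quad \T=\R/\Z, \]
and its equations of motion $\dot\theta=\partial_IH$, $\dot I=-\partial_\theta H$. The actions $I$ move at a speed $O(\varepsilon)$, so they need a time at least of order $\varepsilon^{-1}$ to cover a distance independent of $\varepsilon$. One speaks of fast diffusion when such a time is enough.

\subsubsection{Stability and examples of instability}

For regular enough systems, fast diffusion is excluded by KAM theory if $h$ is isoenergetically non-degenerate (\cite{Arn63}), and by Nekhoroshev's theorem if $h$ is steep (\cite{Nek77}). Without such assumptions it does occur, as shown by examples of Moser (\cite{Mos60}) and Nekhoroshev (\cite{Nek77}). A simple variant of these is $H=I_1I_2+\varepsilon f(\theta_1)$: on $\{I_2=0\}$ the angle $\theta_1$ is constant, and $I_1$ moves with the constant velocity $-\varepsilon f'(\theta_1)$.

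\subsubsection{Generic perturbations}

Bounemoura and Kaloshin showed in \cite{BK14} that the special form of $f$ is not needed. If a regular level of $h$ contains a segment of rational slope, there is fast diffusion along this segment for an open and dense set of perturbations. If moreover $f$ depends only on the angles, the whole segment can be traversed.

Their proof constructs a resonant normal form in a neighbourhood of the segment of width of order $\varepsilon$. It uses a Fourier truncation at an order $\varepsilon^{-1}$, a lower bound on the divisors, a Lie transform and estimates on compositions. Their second theorem requires a second normalization step. They also mention, without giving details, another method which yields the first theorem in class $C^3$ but does not directly yield the second (\cite[\S1.2.4]{BK14}). Related later results are a drift of order $\sqrt\varepsilon$ near a resonance of a general $h$ (\cite{BK16}) and generic fast diffusion for a resonant linear $h$ (\cite{Bou16}), the latter again deduced from a normal form.

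We prove both theorems of \cite{BK14} by one direct computation. The only change of variables is affine, and no result of perturbation theory is used.

\subsubsection{Heuristic description of the proof}

Suppose that the segment lies in $\{I_2=0\}$ and that $h$ vanishes on it. Then $h=I_2W(I)$ with $W\neq0$, and for any number $E$,
\[ H-\varepsilon E=W\,(I_2+\varepsilon F), \quad F=(f-E)/W. \]
So on the level $\{H=\varepsilon E\}$ our system is, up to a change of time, the perturbation $I_2+\varepsilon F$ of a \emph{linear} Hamiltonian. Solutions stay close to the segment simply because $I_2=-\varepsilon F$. The only fast variable is $\theta_2$, and it is averaged out by taking a primitive.

Denote averages in $\theta_2$ by a bar. One finds that $I_1$ has mean velocity $-\varepsilon\partial_{\theta_1}\bar f$, which gives the first theorem. The same identity shows that $\bar F=(\bar f-E)/W$ is almost conserved. If we choose the energy so that $\bar F=0$ initially, then $\bar f$ stays close to $E$. When $f$ depends only on the angles this keeps $\theta_1$, and hence the mean velocity, almost constant, which gives the second theorem.

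The tools are classical. The change of time on an energy level goes back to Poincar\'e and is a relative of isoenergetic reduction (see \cite{AKN06}). The primitive is the usual corrector of one-frequency averaging (\cite{AKN06}, \cite[\S3.1]{LM88}). Confinement by conservation of energy is familiar from the convex case of Nekhoroshev's theorem (\cite{Loc92}). From \cite{BK14} we keep the affine reduction and the observation that the averaged force varies little during a time $\delta\varepsilon^{-1}$ with $\delta$ small. What we add is that the factorization makes the first normalization step unnecessary, and that the choice of the energy does the same for the second.

\subsection{Main results}\label{s12}

\subsubsection{Geometric assumptions}

Let $|\,.\,|$ be the supremum norm, $d$ the associated distance, and $B_R=[-R,R]^2$. The assumptions on $h:B_R\to\R$ are those of \cite{BK14}.

\medskip

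$(A.1)$ The function $h$ is constant on a closed segment $S\subseteq B_R$ of a line $L=\{k\cdot I+a=0\}$, where $k\in\Z^2\setminus\{0\}$ and $a\in\R$.

\medskip

$(A.2)$ The gradient $\nabla h$ has no zero on a closed segment $S^*\subseteq S$.

\medskip

Segments have positive length. Like the proof in \cite{BK14}, we take $S^*$ in the interior of $B_R$. Appendix~\ref{app} removes this convention, except in one situation where the second theorem is false.

\subsubsection{Regularity assumptions}

We write $|g|_j$ for the largest supremum norm of a partial derivative of $g$ of order at most $j$, and $C^j_1$ for the set of $C^j$ functions with $|g|_j\leq1$. Set
\[ \bar f_k(\theta,I)=\int_0^1f(\theta+sk,I)\,ds. \]
Let $\mathcal F_k^j$ be the set of $f\in C_1^j(\T^2\times B_R)$ such that $\bar f_k(\,\cdot\,,I^*)$ is non-constant for some point $I^*\in S^*$ other than an endpoint. Let $\mathcal G_k^j$ be the set of $f\in C_1^j(\T^2)$ such that $\bar f_k$ is non-constant. Each of these sets is a unit ball with a proper closed subspace removed, so it is open and dense in that ball.

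\subsubsection{Statements}

\begin{theorem}\label{thm}
Assume that $h\in C_1^3(B_R)$ satisfies $(A.1)$ and $(A.2)$, and let $f\in\mathcal F_k^2$, with $I^*$ as above. There are constants $C\geq1$ and $c>0$ depending only on $h$, and $\varepsilon_0,\delta\in(0,1]$ depending also on $f$ and $I^*$, with the following property. For $0<\varepsilon\leq\varepsilon_0$ and $\tau=\delta\varepsilon^{-1}$, some solution of $H=h+\varepsilon f$ satisfies
\[ |I(0)-I^*|\leq c\varepsilon, \quad |I(\tau)-I(0)|\geq C\delta^2, \quad \max_{0\leq t\leq\tau}d(I(t),S^*)\leq c\varepsilon. \]
\end{theorem}

When the perturbation does not depend on the actions, both ends of the drift can be prescribed.

\begin{theorem}\label{thm-potential}
Assume that $h\in C_1^3(B_R)$ satisfies $(A.1)$ and $(A.2)$, and let $f\in\mathcal G_k^2$ and $I',I''\in S^*$. There are constants $c>0$ depending only on $h$, and $\varepsilon_0\in(0,1]$ and $\delta>0$ depending also on $f$ and $|I'-I''|$, with the following property. For $0<\varepsilon\leq\varepsilon_0$, some solution of $H=h+\varepsilon f$ and some $\tau\in[0,\delta\varepsilon^{-1}]$ satisfy
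\[ |I(0)-I'|\leq c\varepsilon, \quad |I(\tau)-I''|\leq c\varepsilon, \quad \max_{0\leq t\leq\tau}d(I(t),S^*)\leq c\varepsilon. \]
\end{theorem}

\subsubsection{Comments on the statements}

These are Theorems 1.1 and 1.2 of \cite{BK14}, with weaker regularity assumptions: there $(h,f)$ is of class $C^4\times C^7$ in the first theorem and $C^{10}\times C^{19}$ in the second.

Theorem 1.2 of \cite{BK14} is printed with the bound $\delta\leq1$. This is a slip: since $|\dot I|\leq\varepsilon|f|_1$, any admissible $\delta$ is at least $|I'-I''|/|f|_1$, which can be arbitrarily large. The precise statement proved there, \cite[Theorem 2.2]{BK14}, has $\delta=2\rho\lambda^{-1}$, and so does Theorem~\ref{thm2-potential} below.

\section{Proof of Theorem~\ref{thm} and Theorem~\ref{thm-potential}}\label{s2}

We choose coordinates and restate the theorems with explicit constants in \S\ref{s21}. The computation on which both rest is in \S\ref{s22}, and we conclude in \S\ref{s23}.

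\subsection{Preliminary reductions}\label{s21}

\subsubsection{Preliminary transformations}

Subtract a constant from $h$ so that it vanishes on $S$. Dividing $k$ and $a$ by the greatest common divisor of $k_1$ and $k_2$ changes neither $L$ nor $\bar f_k$, so we may assume that $k=M(0,1)$ with $M\in GL_2(\Z)$. Fix $I^0\in L$. The symplectic map
\[ \Phi(\theta,I)=(M\theta,\;I^0+{}^tM^{-1}I) \]
sends $\{I_2=0\}$ to $\T^2\times L$, and $\bar f_k\circ\Phi$ is the average of $f\circ\Phi$ in $\theta_2$. Let $N\geq1$, depending only on $k$, bound $|h\circ\Phi|_3$, $|f\circ\Phi|_2$ and the Lipschitz constants of $\Phi^{\pm1}$. We replace $H$ by $N^{-1}H\circ\Phi$ and keep the same notation. A solution $z(t)$ of the new system gives the solution $\Phi(z(Nt))$ of the old one.

\subsubsection{Simplified assumptions}

We now have $|h|_3\leq1$, $|f|_2\leq1$ and $S^*=S_1^*\times\{0\}$. On $S^*$ the derivative $\partial_{I_1}h$ vanishes, so $\partial_{I_2}h$ does not. Hence there are $\varpi>0$ and a rectangle $Q=S_1^*\times[-r,r]$, with $r>0$, lying in the interior of the domain of $h$, such that:

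\medskip

$(B.1)$ $h(I_1,0)=0$ for all $I_1\in S_1^*$.

\medskip

$(B.2)$ $|\partial_{I_2}h(I)|\geq\varpi$ for all $I\in Q$.

\medskip

By compactness, a solution can be continued as long as $I(t)\in Q$. For any function $g$, we write $\bar g=\int_\T g\,d\theta_2$.

\subsubsection{Simplified statements}

From now on, $C\geq1$ is the constant of Proposition~\ref{average} below. It depends only on $\varpi$.

\begin{theorem}\label{thm2}
Let $I^*\in S^*$ be at distance $\delta^*>0$ from the set of endpoints of $S^*$, and suppose that $|\partial_{\theta_1}\bar f(\theta_1^*,I^*)|\geq\lambda>0$ for some $\theta_1^*\in\T$. Let
\[ 0<\delta\leq\min\Big\{\frac{\lambda}{4C},\delta^*\Big\}, \quad 0<\varepsilon\leq\frac{\min\{r,\lambda\delta\}}{8C}, \quad \tau=\delta\varepsilon^{-1}. \]
Then some solution with $I(0)=I^*$ satisfies
\[ |I_1(\tau)-I_1(0)|\geq\lambda\delta/2\geq C\delta^2, \]
with $I_1(t)\in S_1^*$ and $|I_2(t)|\leq C\varepsilon$ for $0\leq t\leq\tau$.
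\end{theorem}

\begin{theorem}\label{thm2-potential}
Let $f$ be independent of $I$, and let $I_1',I_1''\in S_1^*$ be at distance $\rho>0$ from each other. Suppose that, for some $\theta_1^*\in\T$, the number $-\partial_{\theta_1}\bar f(\theta_1^*)$ has the sign of $I_1''-I_1'$ and absolute value at least $\lambda>0$. Let
\[ \delta=2\rho\lambda^{-1}, \quad 0<\varepsilon\leq\frac{\min\{r,\rho,\lambda^2\}}{8C(1+\delta)}. \]
Then some solution and some $\tau\in(0,\delta\varepsilon^{-1}]$ satisfy
\[ I_1(0)=I_1', \quad I_1(\tau)=I_1'', \]
with $I_1(t)$ between $I_1'$ and $I_1''$ and $|I_2(t)|\leq C\varepsilon$ for $0\leq t\leq\tau$.
\end{theorem}

Note that $\lambda\leq1$ in both statements. In the original variables, Theorem~\ref{thm2} gives a drift of at least $C\delta^2/N=NC(\delta/N)^2$ in time $(\delta/N)\varepsilon^{-1}$, within distance $NC\varepsilon$ of $S^*$. This is Theorem~\ref{thm}.

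Theorem~\ref{thm-potential} is trivial if $I'=I''$, and otherwise follows in the same way from Theorem~\ref{thm2-potential}. Indeed, the derivative of a non-constant periodic function takes both signs, so a suitable $\theta_1^*$ exists for either direction of travel, with $\lambda=\min\{\max\partial_{\theta_1}\bar f,\,\max(-\partial_{\theta_1}\bar f)\}$.

\subsection{Averaging on an energy level}\label{s22}

\begin{proposition}\label{average}
There is $C\geq1$, depending only on $\varpi$, with the following property. Let $z(t)=(\theta(t),I(t))$ be a solution of energy $\varepsilon E$, where $|E|\leq1$, such that $I(t)\in Q$ on an interval $J\ni0$. Set $v(t)=-\partial_{\theta_1}\bar f(z(t))$. Then for all $t\in J$,
\begin{gather}
|I_2(t)|\leq C\varepsilon, \quad |\dot v(t)|\leq C\varepsilon, \label{slow}\\
\Big|I_1(t)-I_1(0)-\varepsilon\int_0^tv(s)\,ds\Big|\leq C\varepsilon(1+\varepsilon|t|). \label{drift}
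\end{gather}
If moreover $\bar f(z(0))=E$, then
\begin{equation}\label{lock}
|\bar f(z(t))-E|\leq C\varepsilon(1+\varepsilon|t|).
\end{equation}
\end{proposition}

\begin{proof}
The constants implied by $O(\cdot)$ depend only on $\varpi$. On $\T^2\times Q$, define
\[ W(I)=\int_0^1\partial_{I_2}h(I_1,sI_2)\,ds, \quad F=\frac{f-E}{W}, \quad\text{so that}\quad \bar F=\frac{\bar f-E}{W}. \]
We have $|W|_2\leq1$, and $|W|\geq\varpi$ by $(B.2)$, since $\partial_{I_2}h$ has constant sign on $Q$. Hence $|F|_2$ and $|\bar F|_2$ are $O(1)$. By $(B.1)$ we have $h=I_2W$, that is,
\[ H-\varepsilon E=W\,(I_2+\varepsilon F). \]
The second factor therefore vanishes along $z$, and $I_2=-\varepsilon F=O(\varepsilon)$. For the same reason, Leibniz's rule for the bracket $\{g,H\}=\partial_\theta g\cdot\partial_IH-\partial_Ig\cdot\partial_\theta H$ shows that the derivative of any $C^1$ function $g$ along $z$ is
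\begin{equation}\label{motion}
\dot g=\{g,H\}=W\,\big(\partial_{\theta_2}g+\varepsilon\{g,F\}\big).
\end{equation}
Taking $g=-\partial_{\theta_1}\bar f$, which does not depend on $\theta_2$, we get $\dot v=O(\varepsilon)$. This proves~\eqref{slow}.

Now let $G$ be either $I_1$ or $\bar F$. As $G$ does not depend on $\theta_2$, the $C^1$ function $\{G,F-\bar F\}$ has zero average in $\theta_2$. Its primitive
\[ u(\theta,I)=\int_0^{\theta_2}\{G,F-\bar F\}(\theta_1,s,I)\,ds \]
is thus a well-defined function on $\T^2\times Q$, and $|u|_1=O(1)$. Applying~\eqref{motion} to $G-\varepsilon u$ gives the exact identity
\[ \frac{d}{dt}(G-\varepsilon u)=\varepsilon W\{G,\bar F\}-\varepsilon^2W\{u,F\}. \]
We integrate it:
\begin{equation}\label{key}
G(z(t))-G(z(0))=\varepsilon\int_0^t\big(W\{G,\bar F\}\big)(z(s))\,ds+O(\varepsilon+\varepsilon^2|t|).
\end{equation}
For $G=I_1$ the integrand is $-W\partial_{\theta_1}\bar F=v$, which gives~\eqref{drift}. For $G=\bar F$ the integrand is zero. If $\bar f(z(0))=E$, then $\bar F(z(0))=0$, and multiplying~\eqref{key} by $W(I(t))$ gives~\eqref{lock}.
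\end{proof}

\subsection{Proof of Theorem~\ref{thm2} and Theorem~\ref{thm2-potential}}\label{s23}

In view of~\eqref{drift}, it only remains to keep $v$ away from zero. This will follow from~\eqref{slow} for the first theorem and from~\eqref{lock} for the second.

\subsubsection{Proof of Theorem~\ref{thm2}}

\begin{proof}
Take the solution with $\theta(0)=(\theta_1^*,0)$ and $I(0)=I^*$. Its energy is $\varepsilon E$ with $E=f(z(0))\in[-1,1]$. As long as $I(t)\in Q$, we have $|I_2|\leq C\varepsilon<r$ by~\eqref{slow}, and $|\dot I_1|=\varepsilon|\partial_{\theta_1}f|\leq\varepsilon$. Since $\varepsilon\tau\leq\delta^*$, it follows that $I(t)\in Q$ on $[0,\tau]$.

On this interval~\eqref{slow} gives $|v(t)-v(0)|\leq C\delta\leq\lambda/4$. So $v$ has constant sign and $|v|\geq3\lambda/4$. By~\eqref{drift}, and since $\delta\leq1$,
\[ |I_1(\tau)-I_1(0)|\geq3\lambda\delta/4-2C\varepsilon\geq\lambda\delta/2\geq C\delta^2. \qedhere \]
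\end{proof}

\subsubsection{Proof of Theorem~\ref{thm2-potential}}

\begin{proof}
Using the symplectic map $(\theta_1,I_1)\mapsto(-\theta_1,-I_1)$ if necessary, we assume that $I_1'<I_1''$. Set $E=\bar f(\theta_1^*)$. A continuous function on $\T$ attains its average, so $f(\theta_1^*,\theta_2^*)=E$ for some $\theta_2^*$. Take the solution with
\[ \theta(0)=(\theta_1^*,\theta_2^*), \quad I(0)=\big(\tfrac12(I_1'+I_1''),0\big). \]
It has energy $\varepsilon E$, and $\bar f(z(0))=E$. Let $J=[t_-,t_+]$ be the largest interval containing $0$ on which
\[ \varepsilon|t|\leq\delta/2, \quad I_1'\leq I_1(t)\leq I_1'', \quad |I_2(t)|\leq r. \]
On $J$ we have $|I_2|\leq C\varepsilon<r$, and the right-hand sides of~\eqref{drift} and~\eqref{lock} are at most $\min\{\rho,\lambda^2\}/8$.

Since $|f|_2\leq1$, we have $-\partial_{\theta_1}\bar f\geq3\lambda/4$ on the arc $|\theta_1-\theta_1^*|\leq\lambda/4$. Hence $|\bar f-E|\geq3\lambda^2/16>\lambda^2/8$ at both ends of this arc, and by~\eqref{lock}, $\theta_1(t)$ cannot reach them for $t\in J$. So $v\geq3\lambda/4$ on $J$, and~\eqref{drift} gives
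\[ \rho/2\;\geq\;\pm\big(I_1(t_\pm)-I_1(0)\big)\;\geq\;\tfrac34\lambda\varepsilon|t_\pm|-\rho/8. \]
Comparing the outer terms, we get $\varepsilon|t_\pm|\leq5\rho/(6\lambda)<\delta/2$. By maximality of $J$, each $I_1(t_\pm)$ is then an endpoint of $[I_1',I_1'']$, so the middle term has absolute value $\rho/2$. Being at least $-\rho/8$, it equals $\rho/2$. Thus $I_1(t_-)=I_1'$ and $I_1(t_+)=I_1''$. It remains to move the origin of time to $t_-$ and to set $\tau=t_+-t_-$.
\end{proof}

\appendix

\section{Segments meeting the boundary}\label{app}

The proof in \cite{BK14} requires a neighbourhood of $S^*$ to lie in $B_R$ (see the beginning of the proof of Proposition 2.3 there), although the statements do not say so. For completeness, suppose that $S^*$ meets $\partial B_R$. We extend $h$ and $f$ to a larger square, keeping $f$ independent of $I$ if it was. This multiplies the norms by a constant depending on $R$, which is absorbed in $N$. We work in the coordinates of \S\ref{s21}, with $\varepsilon$ small, and check that the solutions can be kept in the original domain.

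Assume first that $S^*$ is not contained in a side of $B_R$. By convexity, the domain contains a rhombus with diagonal $S^*$. So for some $K$ depending only on $h$, it contains every point such that $|I_2|\leq C\varepsilon$ and $I_1\in S_1^*$ is at distance at least $K\varepsilon$ from the endpoints. Both theorems follow: apply Theorem~\ref{thm2} with $\delta\leq\delta^*/2$, and Theorem~\ref{thm2-potential} after moving each of $I_1'$ and $I_1''$ by $K\varepsilon$ towards the other.

Assume now that $S^*$ is contained in a side, so that only one sign of $I_2$ is allowed. Choose $E=\pm1$ such that $(E-f)/W$ has this sign or vanishes, everywhere on $\T^2\times Q$. The same is then true of $I_2=\varepsilon(E-f)/W$ on the level $\{H=\varepsilon E\}$. By the intermediate value theorem applied to $I_2+\varepsilon F$, this level contains a point with $\theta=(\theta_1^*,0)$, $I_1=I_1^*$ and $|I_2|\leq C\varepsilon$. At this point $|\partial_{\theta_1}\bar f|\geq\lambda/2$. The proof of Theorem~\ref{thm2} applies to the solution starting there, with $\lambda/2$ in place of $\lambda$ and $\delta\leq\delta^*/2$. Hence Theorem~\ref{thm} holds in all cases.

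In this last situation Theorem~\ref{thm-potential} can fail. Let the domain lie in $\{I_2\geq0\}$, let $h=I_2W(I_1)$ with $W>0$ and $W(I_1'')=2W(I_1')$, and let $f=\mu(\cos2\pi\theta_1+5\cos2\pi\theta_2)$ with $\mu>0$ small and fixed. A solution as in the theorem has energy $\varepsilon E$ with $E$ bounded independently of $\varepsilon$, and $f\leq E$ along it. As $\theta_2$ makes a full turn, $E\geq4\mu$, so $E-\bar f$ is at least $3\mu$ and varies by a factor of at most $5/3$. But~\eqref{key} holds for bounded $E$, with a larger constant. It shows that $(E-\bar f)/W$ is constant up to $O(\varepsilon)$, which is impossible since $W$ doubles.

\end{document}
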